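\documentclass{amsart}
\usepackage{amssymb,mathtools,enumitem,paralist}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\ee}{\mathrm e}
\newcommand{\im}{\mathbf i}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\1}{\mathbf 1}
\newcommand{\PF}{\mathcal L}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\Prob}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\var}{\operatorname{var}}

\begin{document}

\title[Complex Ruelle-Perron-Frobenius theorems]{Complex Ruelle-Perron-Frobenius theorems for all irreducible Markov shifts with applications to renewal theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove finite irreducibility, summability and H\"older continuity from the complex Ruelle-Perron-Frobenius theorem of M.~Kesseb\"ohmer and S.~Kombrink. On any irreducible countable Markov shift, the normalised iterates of the operator of a regular potential with summable variations are absolutely summable, and no weaker condition on the variations suffices. For H\"older potentials we characterise when the spectral radius drops. As an application we obtain a renewal theorem for Walters potentials without any moment condition.
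\end{abstract}
\maketitle

\section{Introduction}

The main result of this article is a complex Ruelle-Perron-Frobenius theorem which holds on every irreducible countable Markov shift (Thm.~\ref{thm:main} in Sec.~\ref{sec:complex}). A potential $f=u+\im v$ is called regular if $v$ is not cohomologous to a constant modulo $2\pi$. For finite alphabets and regular H\"older $f$, M.~Pollicott \cite{Pol84} showed that the spectral radius of $\PF_f$ is smaller than $\ee^{P(u)}$. M.~Kesseb\"ohmer and S.~Kombrink \cite{KK} extended this to infinite alphabets, provided the incidence matrix is finitely irreducible, $u$ is summable and $f$ is H\"older. Comparable hypotheses are made in \cite{AD,PU}. We only require that $u$ has finite Gurevich pressure, and we prove the following for regular $f$.
\begin{enumerate}
\item If $f$ satisfies the Walters condition, then the iterates $\ee^{-nP(u)}\PF_f^ng$ tend to zero (Thm.~\ref{thm:walters}). They may do so arbitrarily slowly.
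\item If $f$ has summable variations, then $\sum_n\ee^{-nP(u)}|\PF_f^ng|<\infty$ for all cylinder functions $g$, even if $u$ is null recurrent (Thm.~\ref{thm:main}). To our knowledge this is new also for finite alphabets. It fails for every non-summable modulus of continuity (Sec.~\ref{sec:optimal}).
\item If $f$ is H\"older, then the spectral radius on a suitable weighted H\"older space is smaller than $\ee^{P(u)}$ if and only if $u$ is strongly positive recurrent (Thm.~\ref{thm:gap}). This contains the spectral radius bound of \cite{KK}.
\end{enumerate}

For real potentials on general shifts, the Ruelle-Perron-Frobenius theorem is due to O.~Sarig \cite{Sar99,Sar01}, and the spectral gap was characterised by V.~Cyr and O.~Sarig \cite{CS}, whose spaces we use. H.~Tanaka \cite{Tan} proved quasi-compactness for summable real potentials without finite irreducibility. Rates of convergence for real non-H\"older potentials are found in \cite{KMS,BFG,Pol00}. Our decompositions of words are those of operator renewal theory \cite{Sar02}, which S.~Gou\"ezel \cite{Gou} applied to twisted operators with H\"older data. That theory rests on a spectral gap for the first return map, and under summable variations there need not be one. We replace it by an averaging lemma of Choquet-Deny type (Sec.~\ref{sec:average}) and a convolution inequality (Lem.~\ref{lem:apriori}).

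The renewal theorem of S.~P.~Lalley \cite{Lal} was generalised in \cite{Kom} and taken to infinite alphabets in \cite{KK}. There, as in the counting results of \cite{PU,BCKM}, one needs finite irreducibility, H\"older continuity and an exponential moment (a gap at infinity). In Sec.~\ref{sec:renewal} we dispense with all three, and also with positivity of the increments and existence of their mean. The outcome, Thm.~\ref{thm:renewal}, is the symbolic counterpart of the theorem of W.~Feller and S.~Orey \cite{FO}. Its finite mean case is close to the Markov renewal theorem of H.~Kesten \cite{Kes}. For infinite mean we show that the limit is zero but give no rate; for rates under regular variation see \cite{MT}.

\section{Complex Ruelle-Perron-Frobenius theorems}

Sec.~\ref{sec:operator} fixes the setting and Sec.~\ref{sec:real} provides the real theory. The averaging lemma of Sec.~\ref{sec:average} is applied in Sec.~\ref{sec:complex} to prove the complex theorems, whose optimality is the subject of Sec.~\ref{sec:optimal}.

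\subsection{The complex Ruelle-Perron-Frobenius operator}\label{sec:operator}

Let $I$ be an at most countable alphabet and $A$ an irreducible incidence matrix. We write $E^\infty$ for the admissible sequences $x=x_1x_2\cdots$, $\sigma$ for the shift, $[\om]$ for the cylinder of a word $\om$, and $x\wedge y$ for the length of the longest common initial block of $x$ and $y$. Uniform continuity refers to the metric $2^{-x\wedge y}$. Sums over words range over admissible concatenations only. For $f\colon E^\infty\to\mathbb C$ put
\begin{gather*}
S_nf=\sum_{j<n}f\circ\sigma^j,\qquad f_\om(x)=S_{|\om|}f(\om x),\\
\var_nf=\sup_{x\wedge y\ge n}|f(x)-f(y)|,\qquad D_m(f)=\sup_{n\ge1}\var_{n+m}S_nf .
\end{gather*}

\begin{defn}
The function $f$ is \emph{Walters} if $D_1(f)<\infty$ and $D_m(f)\to0$. It has \emph{summable variations} if $\sum_{n\ge2}\var_nf<\infty$. It is \emph{$\theta$-H\"older}, $\theta\in(0,1)$, if $\var_nf\le C\theta^n$ for $n\ge2$.
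\end{defn}

Each property implies the preceding one, since $D_m(f)\le\sum_{n>m}\var_nf$. We constantly use the distortion estimate
\begin{equation}\label{eq:dist}
|f_\om(x)-f_\om(y)|\le D_m(f)\qquad\text{if }x\wedge y\ge m\ge1 .
\end{equation}

From now on $f=u+\im v$ is Walters and $\PF_fg(x)=\sum_{\sigma y=x}\ee^{f(y)}g(y)$. Fix a letter $o$, put $Y=[o]$ and fix $x^*\in Y$. We assume that the Gurevich pressure
\[
P(u)=\limsup_{n\to\infty}\tfrac1n\log\PF_u^n\1_Y(x^*)
\]
is finite, and in all proofs we subtract a constant so that $P(u)=0$. The potential $u$ is \emph{recurrent} if $\sum_n\ee^{-nP(u)}\PF_u^n\1_Y(x^*)=\infty$, and \emph{transient} otherwise. Attaching fixed connecting words and using \eqref{eq:dist}, one sees that pressure and recurrence do not change if $\1_Y$ is replaced by the indicator of any cylinder, and the value at $x^*$ by the supremum or infimum over any $[b]$, $b\in I$.

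Let $\W$ be the set of \emph{return words}: those $w$ which start with $o$, contain no further $o$, and can be followed by $o$. Let $\W^k$ consist of the concatenations of $k$ return words and put $\W^*=\bigcup_{k\ge0}\W^k$. With $Z_n^*=\sum_{w\in\W,|w|=n}\ee^{u_w(x^*)}$, we call $u$ \emph{strongly positive recurrent (SPR) at $o$} if $\limsup\frac1n\log Z_n^*<P(u)$.

As in \cite{KK}, $f$ is an \emph{$a$-function} if $v-a+\zeta\circ\sigma-\zeta$ takes values in $2\pi\mathbb Z$ for some continuous real $\zeta$, and $f$ is \emph{regular} if it is not an $a$-function for any $a$. For an $a$-function,
\begin{equation}\label{eq:conj}
\PF_f^ng=\ee^{\im na}\ee^{-\im\zeta}\PF_u^n(\ee^{\im\zeta}g).
\end{equation}
We need a version of Liv\v sic's theorem. The \emph{period} of $v$ along a closed word $\om$ is $v_\om(\om^\infty)$.

\begin{lem}\label{lem:livsic}
Let $v$ be a real Walters function whose periods along all non-empty $\om\in\W^*$ lie in $a\mathbb Z$, $a>0$. Then there is a bounded, uniformly continuous real $\zeta$ such that $v+\zeta\circ\sigma-\zeta$ takes values in $a\mathbb Z$.
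\end{lem}

\begin{proof}
Let $\om$ be any closed word, and choose $\alpha$ containing $o$ with $\om\alpha\om$ admissible. By \eqref{eq:dist} the difference of the periods along $\om^{L+1}\alpha\om^L$ and $\om^L\alpha\om^L$ tends to the period along $\om$. So all periods lie in $a\mathbb Z$.

Take $x$ with dense orbit and set $\zeta(\sigma^nx)=-S_nv(x)\bmod a\mathbb Z$. If $\sigma^nx\wedge\sigma^{n+k}x\ge m\geq1$, then $\sigma^nx$ shares $k+m$ letters with a point of period $k$, so the two values of $\zeta$ are at distance at most $D_m(v)$. Hence $\zeta$ extends to a uniformly continuous map $E^\infty\to\mathbb R/a\mathbb Z$ with $v+\zeta\circ\sigma-\zeta=0$. Lift it to $[-a,2a]$ on each cylinder of length $m$, where $D_m(v)<a/4$.
\end{proof}

\subsection{A real Ruelle-Perron-Frobenius theorem and the induced Gibbs measure}\label{sec:real}

Below, $c$ denotes a possibly empty word without the letter $o$, and $d$ denotes a word which starts with $o$ and contains no further $o$. Let $\bar\sigma$ be the first return map to $Y$, and put $\bar\PF g(x)=\sum_{w\in\W}\ee^{u_w(x)}g(wx)$ for $x\in Y$. The next theorem is essentially due to O.~Sarig. We include a proof which covers Walters potentials and periodic matrices.

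\begin{thm}[Real Ruelle-Perron-Frobenius theorem, cf.\ \cite{Sar99,Sar01}]\label{thm:real}
Let $P(u)=0$.
\begin{enumerate}[label={\rm(\roman*)}]
\item $\sum_nZ_n^*<\infty$. If $u$ is SPR at $o$, then $u$ is recurrent.
\item If $u$ is recurrent, there are $h>0$ and a measure $\nu$ with $\PF_uh=h$ and $\PF_u^*\nu=\nu$, such that $\log h$ is bounded and uniformly continuous on each $[b]$, and $\nu$ is positive and finite on cylinders. Up to scalars they do not depend on $o$. Normalise $\mu=h\nu$ by $\mu(Y)=1$. Then $\mu|_Y$ is $\bar\sigma$-invariant and ergodic, and $\bar\PF^kg\to h\int_Yg\dd\nu$ uniformly for every bounded, uniformly continuous $g$ on $Y$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $D=D_1(u)$ and $Q_k(z)=\sum_{\om\in\W^k}z^{|\om|}\ee^{u_\om(x^*)}$. Then $\ee^{-D}Q_kQ_l\le Q_{k+l}\le\ee^DQ_kQ_l$, and $\sum_kQ_k(z)=\sum_nz^n\PF_u^n\1_Y(x^*)$ has radius of convergence one. The lower bound forces $Q_k(z)\le\ee^D$ for $z<1$, hence for $z=1$. By the upper bound, $\sum_kQ_k(z)<\infty$ as soon as $Q_1(z)<\infty$ and $Q_k(z)<\ee^{-D}$ for one $k$. If $u$ is transient, this holds at $z=1$. Under SPR it would persist for some $z>1$, which is impossible. This proves (i).

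If $u$ is recurrent, it follows that $Q_k(1)\ge\ee^{-D}$ for all $k$. Thus $|\log\bar\PF^k\1|\le2D$, and $\var_m\log\bar\PF^k\1\le D_m(u)$. A subsequence of the Ces\`aro means of $\bar\PF^k\1$ converges pointwise to a function $h$ with the same bounds, and $\bar\PF h=h$ by dominated convergence. Put
\[
p_\om(x)=\ee^{u_\om(x)}h(\om x)/h(x),\qquad \mathcal Pg(x)=\sum_{w\in\W}p_w(x)g(wx),
\]
so that $\mathcal P\1=\1$. Let $g$ be real, bounded and uniformly continuous. By \eqref{eq:dist}, $\sup_k\var_m\mathcal P^kg\to0$ as $m\to\infty$. Moreover $\sup\mathcal P^kg$ decreases to some $M$ and $\inf\mathcal P^kg$ increases to some $M'$. For $\om\in\W^m$,
\[
\sup\mathcal P^{k+m}g\le\sup\mathcal P^kg-(\inf p_\om)\Big(\sup\mathcal P^kg-\sup_{[\om o]}\mathcal P^kg\Big).
\]
Hence $\sup_{[\om o]}\mathcal P^kg\to M$, and likewise $\inf_{[\om o]}\mathcal P^kg\to M'$. Letting $m\to\infty$ gives $M=M'$.

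Since $\mathcal P^k\1_{[\om o]}\le\sup p_\om$ for $k\ge m$ and $\sum_{\om\in\W^m}\sup p_\om<\infty$, dominated convergence and Kolmogorov's theorem show that $\lim\mathcal P^kg=\int g\dd\mu$ for a probability measure $\mu$ on $\W^{\mathbb N}\subset Y$. It is $\mathcal P$-stationary, hence $\bar\sigma$-invariant, and the convergence shows that it is mixing. Extend $h$ and define $\nu$ by
\begin{equation}\label{eq:ext}
h(x)=\sum_d\ee^{u_d(x)}h(dx),\qquad\int g\dd\nu=\int_Y\sum_c\ee^{u_c(x)}g(cx)\frac{\dd\mu(x)}{h(x)}.
\end{equation}
These are finite on cylinders, as one sees by completing $d$ and $c$ to return words. The eigenvalue equations follow by substitution.

Finally, let $o'$ be another letter and $\bar\PF'$ the operator induced on $[o']$. Almost every point visits $[o']$ infinitely often, so $\nu|_{[o']}$ is fixed by the dual of $\bar\PF'$. Also $\bar\PF'h\le h$, with equal integrals, so $\bar\PF'h=h$. The uniform convergence on $[o']$ now identifies $h$ and $\nu$, up to scalars, with the pair constructed from $o'$.
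\end{proof}

For recurrent $u$ and $\om\in\W^*$ put $\mu_\om=\mu([\om o])=\int_Y p_\om\dd\mu$. Then
\begin{equation}\label{eq:gibbs}
\mu_\om\asymp\ee^{u_\om(x)}\quad(x\in Y),\qquad\mu_{\om\om'}\asymp\mu_\om\mu_{\om'}.
\end{equation}
Unless stated otherwise, implied constants and constants $C$ depend only on the potentials and on $o$. Put
\[
\mathsf r_n=\sum_{w\in\W,\,|w|=n}\mu_w\asymp Z_n^*,\qquad \mathsf q_n=\sum_{\om\in\W^*,\,|\om|=n}\mu_\om\le1 .
\]
For fixed $n$, the cylinders $[\om wo]$ with $\om\in\W^*$, $w\in\W$ and $|\om|\le n<|\om w|$ are disjoint. Therefore
\begin{equation}\label{eq:last}
\sum_{|\om|\le n<|\om w|}\mu_\om\mu_w\le C .
\end{equation}

\subsection{An averaging lemma}\label{sec:average}

In this subsection $u$ is recurrent with $P(u)=0$. Let $\Gamma$ be $\mathbb R$ or $a\mathbb Z$, $a>0$, and let $\xi$ be a $\Gamma$-valued Walters function. For $F\colon Y\times\Gamma\to\mathbb C$ put
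\[
\|F\|=\sum_{l\in\mathbb Z}\sup\{|F(x,t)|\mid x\in Y,\ t\in\Gamma\cap[l,l+1)\}.
\]
Let $\X_0$ be the space of bounded, uniformly continuous $F$ which vanish for large $|t|$, and let $\X$ be its closure. For $\om\in\W^*$ define
\[
T_\om F(x,t)=\ee^{f_\om(x)}F(\om x,t-\xi_\om(x)),\qquad R=\sum_{w\in\W}T_w,\qquad M_K=\frac1K\sum_{k<K}R^k .
\]
Then $T_\alpha T_\beta=T_{\beta\alpha}$, and $\|T_\om\|\le C\mu_\om$ by \eqref{eq:dist} and \eqref{eq:gibbs}. So $R$ preserves $\X$ and $\|R^k\|\le C$. The operators $\tau_{s,\phi}F(x,t)=\ee^{\im\phi}F(x,t-s)$ commute with every $T_\om$. We also note that
\begin{equation}\label{eq:mean}
\mathrm{Id}-M_K=(\mathrm{Id}-R)B_K,\qquad B_K=\frac1K\sum_{k<K}\sum_{i<k}R^i .
\end{equation}

\begin{lem}\label{lem:average}
Let $\mathcal G$ be the closed subgroup of $\Gamma\times\mathbb R/2\pi\mathbb Z$ generated by the periods of $(\xi,v)$ along the non-empty words of $\W^*$. Then $\|M_K(F-\tau_{s,\phi}F)\|\to0$ for all $F\in\X_0$ and $(s,\phi)\in\mathcal G$.
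\end{lem}

\begin{proof}
The pairs $(s,\phi)$ for which this holds for all $F\in\X_0$ form a closed subgroup. So it suffices to treat $\tau=\tau_{\xi_\om(p),v_\om(p)}$, where $\om\in\W^j$, $j\geq 1$, and $p=\om^\infty$. We show that $\|R^{k+j}F-\tau R^kF\|\to0$, which gives the claim on averaging over $k$.

Let $\alpha\in\W^r$. The operator $\frac1k\sum_{i<k}R^{k-1-i}T_\alpha R^i$ is the sum of the $T_\beta$, $\beta\in\W^{k-1+r}$, each weighted by the frequency of $\alpha$ in $\beta$. By the mean ergodic theorem,
\begin{equation}\label{eq:freq}
\Big\|\frac1k\sum_{i<k}R^{k-1-i}T_\alpha R^i-\mu_\alpha R^{k-1+r}\Big\|\le C\int_Y\Big|\frac1k\sum_{i<k}\1_{[\alpha o]}\circ\bar\sigma^i-\mu_\alpha\Big|\dd\mu\to0 .
\end{equation}
For $\beta\in\W^*$, $x\in Y$ and $L\geq1$, the difference
\[
f_{\beta\om^{L+1}}(x)-f_{\beta\om^L}(x)=f_\om(\om^Lx)+f_\beta(\om^{L+1}x)-f_\beta(\om^Lx)
\]
is within $2D_L(f)$ of $f_\om(p)$. The same holds for $\xi$, and the points $\beta\om^{L+1}x$ and $\beta\om^Lx$ share at least $L$ letters. Put $q=\ee^{u_\om(p)}$. Since $F\in\X_0$, we obtain
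\[
\|T_{\beta\om^{L+1}}F-q\tau T_{\beta\om^L}F\|\le\e_L\,\mu_\beta\,\mu_{\om^L},
\]
where $\e_L\to0$ does not depend on $\beta$. Sum over $\beta\in\W^i$, apply $R^{k-1-i}$ and average over $i<k$. Then \eqref{eq:freq}, for $\alpha=\om^{L+1}$ and $\alpha=\om^L$, yields
\[
\limsup_{k\to\infty}\|\mu_{\om^{L+1}}R^{k+j}F-q\mu_{\om^L}\tau R^kF\|\le C\e_L\,\mu_{\om^L}.
\]
Finally $\mu_{\om^{L+1}}=\int_{[\om^Lo]}p_\om\dd\mu=(q+o(1))\mu_{\om^L}$. Divide by $q\mu_{\om^L}$ and let $L\to\infty$.
\end{proof}

\subsection{Complex Ruelle-Perron-Frobenius theorems}\label{sec:complex}

We now take $\Gamma=\mathbb Z$ and $\xi=1$, and regard a function on $Y$ as a function on $Y\times\mathbb Z$ supported on $Y\times\{0\}$.

\begin{lem}\label{lem:regular}
If $f$ is regular and $u$ is recurrent, then $\|M_KF\|\to0$ for all $F\in\X_0$.
\end{lem}

\begin{proof}
If $\mathcal G$ contained no $(0,\phi)$ with $\phi\ne0$, it would be the graph of a homomorphism $n\mapsto na$ on a subgroup of $\mathbb Z$. Lem.~\ref{lem:livsic}, applied to $v-a$, would make $f$ an $a$-function. So Lem.~\ref{lem:average} applies to $F-\tau_{0,\phi}F=(1-\ee^{\im\phi})F$ for some $\phi\ne0$.
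\end{proof}

Put $g_n(x)=\sum_{|c|=n}\ee^{f_c(x)}g(cx)$ for $n\ge0$, and $g_n=0$ for $n<0$. Cutting words at their first and last $o$ respectively gives
\begin{align}
\PF_f^ng(x)&=\sum_{k\ge0}R^kF(x,n),\quad\text{where }F(\cdot,n)=g_n|_Y,&&x\in Y,\label{eq:first}\\
\PF_f^ng(x)&=g_n(x)+\sum_{|d|\le n}\ee^{f_d(x)}\,\PF_f^{n-|d|}g(dx),&&x\notin Y.\label{eq:exit}
\end{align}
If $g$ vanishes off $Y$, then $g_n=0$ for $n\ge1$. In this case, completing $d$ to a return word by a fixed word of length $k_b$ which starts with $b\ne o$, we get
\begin{equation}\label{eq:off}
\sup_{[b]}|\PF_f^ng|\le C_b\sum_{1\le j\le n}\mathsf r_{j+k_b}\sup_Y|\PF_f^{n-j}g| .
\end{equation}

\begin{thm}[Walters potentials]\label{thm:walters}
Let $f$ be Walters and $u$ recurrent, and let $\nu$ belong to $u-P(u)$. Then $f$ is regular if and only if $\ee^{-nP(u)}\PF_f^ng\to0$ in $L^1(\nu)$ for every $g\in L^1(\nu)$. In this case, for indicators $g$ of cylinders, the convergence is also uniform on every $[b]$.
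\end{thm}

\begin{proof}
For an $a$-function and $g=\ee^{-\im\zeta}\1_Y$ the norms are constant, by \eqref{eq:conj}. Let $f$ be regular. As $\PF_f$ is a contraction on $L^1(\nu)$, it suffices to treat the indicator $g$ of a cylinder, whose first letter we take as $o$. Put $\mathsf g_n=\sup_Y|\PF_f^ng|$. By \eqref{eq:mean}, $\sum_kR^kg=\sum_kR^kM_Kg+B_Kg$. Hence
\[
\mathsf g\le C\,\mathsf q*\mathsf e+\mathsf e',\qquad\text{where }\textstyle\sum\mathsf e_n=\|M_Kg\|\text{ and }\sum\mathsf e'_n<\infty .
\]
Lem.~\ref{lem:regular} gives $\mathsf g_n\to0$, and \eqref{eq:off} gives convergence on $[b]$.

Put $\bar{\mathsf r}_j=\sum_{n>j}\mathsf r_n$. Integrating \eqref{eq:exit} shows that $\|\PF_f^ng\|_{L^1(\nu)}\le C(\bar{\mathsf r}*\mathsf g)_n$. By \eqref{eq:last} we have $\bar{\mathsf r}*\mathsf q\le C$, so the upper limit of these norms is at most $C\|M_Kg\|$. Let $K\to\infty$.
\end{proof}

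To obtain rates we show that $\mathsf g$ satisfies a renewal inequality whose kernel has mass less than one. For $m\ge1$ put
\[
\mathsf b^m_l=\sum_{\substack{\om\in\W^*,\,w\in\W\\|\om w|=l}}\mu_\om\mu_w\sum_{|\om|<k\le l}\var_{m+k}f .
\]
Then $\mathsf b^m\le\mathsf b^1$. Exchanging the sums and using \eqref{eq:last} gives
\begin{equation}\label{eq:bmass}
\sum_l\mathsf b_l^m\le C\sum_{k>m}\var_kf .
\end{equation}
No moment of the return time enters here.

\begin{lem}\label{lem:apriori}
Let $f$ be regular with summable variations, and let $u$ be recurrent. Let $F(\cdot,n)$ be bounded for $n\ge0$ and zero for $n<0$. Put $G=\sum_kR^kF$, $\mathsf g_n=\sup_Y|G(\cdot,n)|$ and
\begin{gather*}
\Delta_n(x,y)=\sum_{\om\in\W^*}\mu_\om|F(\om x,n-|\om|)-F(\om y,n-|\om|)|,\\
\mathsf f_n=\sup_Y|F(\cdot,n)|+\sup_{Y\times Y}\Delta_n .
\end{gather*}
\begin{enumerate}[label={\rm(\roman*)}]
\item If $x,y\in Y$ and $x\wedge y\ge m\ge1$, then
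\[
|G(x,n)-G(y,n)|\le C(\mathsf b^m*\mathsf g)_n+C\Delta_n(x,y).
\]
\item Let $\mathsf w_n^\e$ be either $(1+\e n)^\gamma$, with fixed $\gamma\ge0$, or $\ee^{\e n}$. Suppose that $\sum_n\mathsf w^\e_n(\mathsf r_n+\mathsf b^1_n)<\infty$ for some $\e>0$. Then there are $\e_0>0$ and $C'$, independent of $F$, such that $\sum_n\mathsf w_n^\e\mathsf g_n\le C'\sum_n\mathsf w_n^\e\mathsf f_n$ for $0<\e\le\e_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Each $\mathsf g_n$ is finite because $\mathsf q\le1$.

(i) From $G=F+RG$ we get
\begin{align*}
G(x,n)-G(y,n)={}&F(x,n)-F(y,n)+\sum_{w\in\W}\big(\ee^{f_w(x)}-\ee^{f_w(y)}\big)G(wx,n-|w|)\\
&+\sum_{w\in\W}\ee^{f_w(y)}\big(G(wx,n-|w|)-G(wy,n-|w|)\big).
\end{align*}
Substitute this identity repeatedly into its last sum. The process terminates, as $G(\cdot,n)=0$ for $n<0$. The claim follows from $|\ee^{f_\om(y)}|\le C\mu_\om$ and
\[
|\ee^{f_w(\om x)}-\ee^{f_w(\om y)}|\le C\mu_w\sum_{|\om|<k\le|\om w|}\var_{m+k}f .
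\]

(ii) Let $m,K\ge1$ and $\delta>0$, and consider the probability vector
\[
\mathsf p_j=\frac1K\sum_{k<K}\ \sum_{\om\in\W^k,\,|\om|=j}\mu_\om .
\]
Choose finitely many cylinders $Z\subset Y$ of length $m$, with points $x_Z\in Z$, such that the remainder $Y'=Y\setminus\bigcup Z$ has $\mu(Y')<\delta$. A bounded function $\chi$ on $Y$ differs from $\sum_Z\chi(x_Z)\1_Z+\chi\1_{Y'}$ by at most $\var_m\chi$. Consequently
\begin{equation}\label{eq:contract}
\sup_Y|M_K\chi(\cdot,j)|\le\mathsf e_j\sup_Y|\chi|+C\mathsf p_j\var_m\chi,
\end{equation}
where
\[
\mathsf e_j=\sum_Z\sup_Y|M_K\1_Z(\cdot,j)|+\frac CK\sum_{k<K}\ \sum_{\substack{\om\in\W^k,\,|\om|=j\\ [\om o]\cap Y'\ne\varnothing}}\mu_\om .
\]
For $k\ge m$ the cylinders in the last sum lie in $Y'$. Thus
\[
\sum_j\mathsf e_j\le\sum_Z\|M_K\1_Z\|+C(\delta+m/K).
\]

By \eqref{eq:mean}, $G=M_KG+B_KF$. Apply \eqref{eq:contract} to each $G(\cdot,n-j)$ and bound its variation by (i). This gives
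\begin{equation}\label{eq:ineq}
\mathsf g\le\mathsf k*\mathsf g+CK\,\mathsf p*\mathsf f,\qquad\mathsf k=\mathsf e+C\,\mathsf p*\mathsf b^m,
\end{equation}
with $C$ independent of $m$, $\delta$ and $K$. By \eqref{eq:bmass} and Lem.~\ref{lem:regular} we can choose first $m$, then $\delta$ and the cylinders $Z$, and then $K$, so that $\sum\mathsf k_n\le1/2$.

Both $\mathsf e$ and $\mathsf p$ are bounded by a multiple of $\sum_{k<K}\mathsf r^{*k}$, and the weights are submultiplicative. So $\mathsf k$ and $\mathsf p$ are summable against $\mathsf w^\e$ for some $\e>0$. By dominated convergence, $\sum\mathsf w_n^\e\mathsf k_n\le3/4$ for all small $\e$. Multiply \eqref{eq:ineq} by $\mathsf w_n^\e$, sum over $n\le N$, absorb the first term on the right, and let $N\to\infty$.
\end{proof}

\begin{thm}[Complex Ruelle-Perron-Frobenius theorem]\label{thm:main}
Let $A$ be irreducible, let $f=u+\im v$ have summable variations, and let $P(u)<\infty$. Then exactly one of the following holds.
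\begin{enumerate}[label={\rm(\roman*)}]
\item $u$ is recurrent and $f$ is an $a$-function for some $a$, so that $\PF_f$ is conjugate to $\ee^{\im a}\PF_u$.
\item For every letter $b$, and every bounded $g$ with summable variations which is supported on finitely many cylinders,
\[
\sum_{n\ge0}\ee^{-nP(u)}\sup_{[b]}|\PF_f^ng|<\infty .
\]
\end{enumerate}
Suppose in addition that $f$ is regular, $u$ is recurrent, $g$ vanishes off $[o]$, and
\[
\sum_{n\ge2}n^\gamma\big(\var_nf+\var_ng+\ee^{-nP(u)}Z_n^*\big)<\infty
\]
for some $\gamma\ge1$. Then the series in {\rm(ii)} still converges with the weights $n^\gamma$.
\end{thm}

\begin{proof}
Assume (i), and let $g$ be the indicator of a cylinder on which $\zeta$ oscillates by at most one. By \eqref{eq:conj}, $|\PF_f^ng|\ge\cos(1)\PF_u^ng$, so (ii) fails. If $u$ is transient, (ii) follows from $|\PF_f^ng|\le\PF_u^n|g|$.

It remains to treat recurrent $u$ and regular $f$. Splitting $g$ according to the first letter, we may assume that it vanishes off $Y$. For $F=g$ in Lem.~\ref{lem:apriori} we have $\mathsf f_0\le3\sup|g|$ and $\mathsf f_n\le\var_{n+1}g$ for $n\ge1$. By \eqref{eq:bmass}, part (ii) of that lemma applies with $\gamma=0$. Together with \eqref{eq:first} and \eqref{eq:off} this proves (ii).

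For the last assertion, note that $l\le k+|w|$ in the sum defining $\mathsf b^1_l$. Using \eqref{eq:last} and $\mathsf q\le1$, we find
\[
\sum_ll^\gamma\mathsf b_l^1\le2^\gamma\sum_{k\ge1}\Big(Ck^\gamma+k\sum_nn^\gamma\mathsf r_n\Big)\var_{k+1}f<\infty .
\]
So the same argument works with the weights $(1+\e n)^\gamma$.
\end{proof}

We turn to the spectral radius. Following \cite{CS}, let $s(x,y)$ be the number of letters $o$ in the longest common initial block of $x\ne y$. For $H\colon I\to(0,\infty)$ let $\mathcal B_H$ be the Banach space of continuous $g$ with
\[
\|g\|_H=\sup_{b\in I}\frac1{H(b)}\Big(\sup_{[b]}|g|+\sup_{x\ne y\in[b]}\frac{|g(x)-g(y)|}{\theta^{s(x,y)}}\Big)<\infty .
\]
Let $\mathcal B'_H$ be defined in the same way with $x\wedge y$ in place of $s(x,y)$.

\begin{thm}[H\"older potentials]\label{thm:gap}
Let $f=u+\im v$ be $\theta$-H\"older with $P(u)<\infty$. The following are equivalent.
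\begin{enumerate}[label={\rm(\roman*)}]
\item $f$ is regular and $u$ is SPR at $o$.
\item For some $H$, $\PF_f$ is a bounded operator on $\mathcal B_H$ whose spectral radius is smaller than $\ee^{P(u)}$.
\end{enumerate}
In this case $H$ can be chosen independently of $v$, and {\rm(ii)} also holds on $\mathcal B'_H$.
\end{thm}

\begin{proof}
``(i) $\Rightarrow$ (ii)'': By Thm.~\ref{thm:real}, $u$ is recurrent. Fix $z>1$ with $\sum z^n\mathsf r_n<\infty$, and put
\[
H(o)=1,\qquad H(b)=\sup_{x\in[b]}\sum_dz^{|d|}\ee^{u_d(x)}<\infty\quad(b\ne o).
\]
Let $\|g\|_H\le1$ and $x\in[b]$. For $n\geq1$, a concatenation $dc$ with $|c|=n$ is again a word of type $d$, and is a return word if $b=o$. Therefore
\[
\sum_{|c|=n}\ee^{u_c(x)}H(c_1)\le Cz^{-n}H(b).
\]
Since $D_m(f)\le C\theta^m$, this gives $\|g_n\|_H\le Cz^{-n}$.

Take $F$ as in \eqref{eq:first}. For $\om\in\W^k$ we have $s(\om x,\om y)\ge s(x,y)+k$. Hence, for $1<z_1\le z$,
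\[
\Delta_n(x,y)\le C\theta^{s(x,y)}z_1^{-n}\sum_k\theta^k\sum_{\om\in\W^k}\mu_\om z_1^{|\om|}.
\]
The inner sum is at most $(\sup_Y\sum_wp_wz_1^{|w|})^k$, and this supremum tends to one as $z_1\downarrow1$. So for $z_1$ close to one, $\Delta_n(x,y)\le C\theta^{s(x,y)}z_1^{-n}$ and $\mathsf f_n\le Cz_1^{-n}$.

For $1<z_2<\min(z_1,1/\theta)$ we have $\sum_lz_2^l\mathsf b^m_l\le C\theta^m$. With $z_2$ close to one, Lem.~\ref{lem:apriori}(ii) gives $\mathsf g_n\le Cz_2^{-n}$. Part (i) of that lemma, with $m=x\wedge y$, then gives
\[
|\PF_f^ng(x)-\PF_f^ng(y)|\le C\theta^{s(x,y)}z_2^{-n}\qquad(x,y\in Y).
\]
Inserting these bounds into \eqref{eq:exit} and using the definition of $H$, we obtain $\|\PF_f^ng\|_H\le Cz_2^{-n}$. For fixed $n$ all series converge absolutely and uniformly on each $[b]$, so $\PF_f^ng$ is continuous.

About $s$ we only used that $s(x,y)\le x\wedge y$, and that prefixing a word increases $s$ by at least its number of letters $o$. Both facts hold for $x\wedge y$ as well, which settles $\mathcal B_H'$.

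``(ii) $\Rightarrow$ (i)'': On the subspace of functions vanishing off $Y$, consider $U_ng=\1_Y\PF_f^ng$ and
\[
R_ng(x)=\1_Y(x)\sum_{w\in\W,\,|w|=n}\ee^{f_w(x)}g(wx).
\]
The norms $\|U_n\|$ decay exponentially, and $\|R_n\|\le CZ_n^*$ is summable by Thm.~\ref{thm:real}. The power series $U(z)=\sum z^nU_n$ and $\mathrm{Id}-\sum z^nR_n$ are inverse to each other for $|z|\le1$. So $U(z)$ is holomorphic and invertible on a larger disc, and hence $\|R_n\|$ decays exponentially.

The functions $\chi_n=\sum_{w\in\W,|w|=n}\ee^{-\im v_w(x^*)}\1_{[wo]}$ have norm at most $(1+2/\theta)/H(o)$, and $R_n\chi_n(x^*)=Z_n^*$. Thus $u$ is SPR at $o$, and in particular recurrent. As $\mathcal B_H$ contains the indicators of all cylinders, the first paragraph of the proof of Thm.~\ref{thm:main} shows that $f$ is regular.
\end{proof}

\begin{rem}
In the setting of \cite{KK}, $A$ is finitely irreducible, $u$ is summable and $\var_1u<\infty$. There $\mu$ is a Gibbs state \cite{MU}, so after any word the letter $o$ appears within bounded time with conditional probability bounded below. Hence $u$ is SPR at $o$. The finitely many connecting words give $\inf H>0$. They also complete every $d$ to a return word of comparable weight, in a boundedly-many-to-one way, so $\sup H<\infty$. Thus $\mathcal B_H'$ is the space of bounded $\theta$-H\"older functions, and we recover the theorem of \cite{KK} for regular functions on that space.
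\end{rem}

\subsection{Optimality}\label{sec:optimal}

Let $V_n\downarrow0$ be arbitrary with $V_1\le1/2$. On the full shift over $\{-1,1\}$ put
\[
\Phi(x)=1+\sum_{k\ge1}(V_k-V_{k+1})x_1\cdots x_k,\qquad u=\log\frac{\Phi}{2\,\Phi\circ\sigma},\qquad v=\pi\1_{[-1]} .
\]
Then $f=u+\im v$ is Walters, $P(u)=0$ and $\var_nf\le8V_n$. It is regular, because $v$ takes the values $0$ and $\pi$ at the two fixed points. At $x=111\cdots$ we have
\[
\PF_f^n\1(x)=\frac1{2^n\Phi(x)}\sum_{|\beta|=n}\beta_1\cdots\beta_n\,\Phi(\beta x)=\frac{V_n}{1+V_1}\qquad(n\ge1).
\]
So the convergence in Thm.~\ref{thm:walters} can be arbitrarily slow. Moreover, neither condition on $\var_nf$ in Thm.~\ref{thm:main} can be replaced by a weaker bound on the variations.

The moment condition on $Z_n^*$ cannot be weakened either. Take one loop of each length $n$ at $o$, of weight $Z_n^*>0$ with $\sum Z_n^*=1$, and let $v=\pi\1_Y$. Then $f$ is regular and
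\[
\sum_nz^n\PF_f^n\1_Y(x^*)=\Big(1+\sum_nZ_n^*z^n\Big)^{-1}.
\]
By Wiener's lemma with polynomial weights, if the coefficients on the left have a finite absolute moment of order $\gamma$, then so has $(Z_n^*)$.

\section{Renewal theory}\label{sec:renewal}

Let $u$ and $\xi$ be real Walters functions. For a Borel function $F\colon E^\infty\times\mathbb R\to\mathbb C$ we study
\[
N_F(t,x)=\sum_{n\ge0}\ \sum_{\sigma^ny=x}\ee^{S_nu(y)}F(y,t-S_n\xi(y)).
\]
The renewal function of \cite{KK} is $\ee^{\delta t}N_F(t,x)$, with $u=\eta-\delta\xi$ and $F(y,t)=\ee^{-\delta t}\chi(y)f_y(t)$. Our conditions are the following.
\begin{enumerate}[label=(\Alph*)]
\item \emph{Recurrence.} $P(u)=0$ and $u$ is recurrent.
\item \emph{Finiteness.} $N_{\1_{Y\times[-L,L]}}(0,x^*)<\infty$ for every $L>0$.
\item \emph{Direct integrability.} $\sum_{b\in I}\nu([b])\sum_{l\in\mathbb Z}\sup_{[b]\times[l,l+1)}|F|<\infty$.
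\end{enumerate}
Let $\bar\xi$ be the sum of $\xi$ up to the first return to $Y$, and put $\mathfrak m=\int_Y\bar\xi\dd\mu$ if this is defined in $[-\infty,\infty]$. By \eqref{eq:ext} (Kac's formula), $\mathfrak m=\int\xi\dd\mu$ whenever the latter is defined. Set
\[
\varkappa=1/\mathfrak m\ \text{ if $\mathfrak m$ is defined and }0<\mathfrak m<\infty,\qquad\varkappa=0\ \text{ in all other cases}.
\]
Let $\Gamma$ be the closed subgroup of $\mathbb R$ generated by the periods of $\xi$ along $\W^*$. Under (A) and (B) we have $\Gamma\neq\{0\}$, since otherwise all $\xi_\om$, $\om\in\W^*$, would be bounded by $D_1(\xi)$. If $\Gamma=a\mathbb Z$, then Lem.~\ref{lem:livsic} provides a bounded, uniformly continuous $\psi$ such that $\xi-\psi+\psi\circ\sigma$ takes values in $a\mathbb Z$.

\begin{thm}[Renewal theorem]\label{thm:renewal}
Assume {\rm(A)}, {\rm(B)} and {\rm(C)}.
\begin{enumerate}[label={\rm(\roman*)}]
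\item If $\Gamma=\mathbb R$ and $F$ is continuous $\nu\times\mathrm{Leb}$-almost everywhere, then, uniformly for $x\in Y$,
\[
\lim_{t\to\infty}N_F(t,x)=\varkappa\,h(x)\iint F(y,s)\dd s\dd\nu(y).
\]
\item Let $\Gamma=a\mathbb Z$ and $\beta\in\mathbb R$. If $y\mapsto F(y,a\ell+\beta-\psi(y))$ is continuous $\nu$-almost everywhere for each $\ell\in\mathbb Z$, then, uniformly for $x\in Y$,
\[
\lim_{n\to\infty}N_F(an+\beta-\psi(x),x)=\varkappa\,a\,h(x)\int\sum_{\ell\in\mathbb Z}F(y,a\ell+\beta-\psi(y))\dd\nu(y).
\]
\end{enumerate}
Moreover, {\rm(B)} follows from {\rm(A)} whenever $\mathfrak m\in(0,\infty]$.
\end{thm}

\begin{rem}
Without (B) the renewal function is infinite for some of the simplest test functions. If (A) fails and $P(u)\le0$, then $\sum_n\PF_u^n\1_{[b]}<\infty$. In that case $N_F(t,x)\to0$ by dominated convergence, for every bounded $F$ which is supported over finitely many cylinders and tends to zero as $t\to\infty$.
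\end{rem}

Taking $F(y,t)=\1_{[\om]}(y)\ee^{-\delta t}\1_{[0,\infty)}(t)$ gives a counting result which needs no gap at infinity. Here $\int\xi\dd\mu>0$, because $\mu$ has full support.

\begin{cor}
Let $\xi\ge0$ be Walters with $\Gamma=\mathbb R$, and let $\delta>0$ satisfy $P(-\delta\xi)\le0$. Then for every cylinder $[\om]$ and every $x$ the limit
\[
\lim_{t\to\infty}\ee^{-\delta t}\,\#\{(n,y)\mid y\in[\om],\ \sigma^ny=x,\ S_n\xi(y)\le t\}
\]
exists. It is positive if and only if $u=-\delta\xi$ satisfies {\rm(A)} and $\int\xi\dd\mu<\infty$. In that case it equals $h(x)\nu([\om])/(\delta\int\xi\dd\mu)$.
\end{cor}

\subsection{Proof of the renewal theorem}

In case (ii) we replace $\xi$ by $\xi-\psi+\psi\circ\sigma$ and $F$ by $F(y,s+\beta-\psi(y))$, $s\in a\mathbb Z$. As $\psi$ is bounded and uniformly continuous, this preserves the Walters property, (B), (C) and $\varkappa$. So in both cases $\xi$ is $\Gamma$-valued and $t$ runs through $\Gamma$. Let $\lambda$ be Lebesgue measure, respectively $a$ times counting measure. We use Sec.~\ref{sec:average} with $v=0$ and put
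\[
U=\sum_kR^k,\qquad\Lambda(F)=\int_Y\int_\Gamma F\dd\lambda\dd\nu .
\]

\emph{Step 1: the associated walk.} Let $\Prob_x$ be the law of the chain on $Y$ which starts at $x$ and moves from $y$ to $wy$ with probability $p_w(y)$. If it is at $\om x$ after $k$ steps, put $\Xi_k=\xi_\om(x)$. As measures on sequences of return words, $\Prob_x\le C\Prob_y$, and changing the starting point changes $\Xi_k$ by at most $D_1(\xi)$. Under $\int\Prob_x\dd\mu$ the increments of $\Xi$ are the time reversal of the ergodic sequence $(\bar\xi\circ\bar\sigma^k)$. So if $\mathfrak m$ is defined, then $\Xi_k/k\to\mathfrak m$ almost surely, for every starting point.

Condition (B) says that $\sum_k\Prob_x(|\Xi_k|\le L)<\infty$, and this bound is then uniform in $x$. Suppose that $\mathfrak m\in(0,\infty]$. Choose $j$ with $\Prob_x(\Xi_k>2L\text{ for all }k\ge j)\ge1/2$ for all $x$. At most $j$ of the events
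\[
\{|\Xi_k|\le L,\ \Xi_{k+i}-\Xi_k>2L\text{ for all }i\ge j\},\qquad k\geq0,
\]
occur together. Hence the sum is at most $2j$, which proves the last assertion of the theorem.

Assume (B) from now on. By the strong Markov property, the expected number of visits to an interval of given length is at most a constant times the probability of hitting it. In particular,
\begin{equation}\label{eq:Ubound}
\sup|UF|\le C\|F\| .
\end{equation}

\emph{Step 2: reduction to one test function.} Fix a continuous $\varphi\ge0$ on $\Gamma$, supported in $[-1,1]$, with $\int\varphi\dd\lambda=1$. Put $\kappa_x(t)=U(h\otimes\varphi)(x,t)/h(x)$. We claim that for $F\in\X$,
\begin{equation}\label{eq:asym}
UF(x,t)=\Lambda(F)h(x)\kappa_x(t)+o(1)\quad\text{as }|t|\to\infty,\text{ uniformly in }x\in Y .
\end{equation}
Write $F\equiv F'$ if $\|M_K(F-F')\|\to0$. This is equality modulo a closed subspace of $\X$. We have $F\equiv RF$, and $F\equiv\tau_{s,0}F$ for all $s\in\Gamma$ by Lem.~\ref{lem:average}. Put $JF=\int F(\cdot,s)\dd\lambda(s)$. For $F\in\X_0$,
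\[
F\equiv\int\varphi(s)\,\tau_{s,0}F\dd\lambda(s)=\int F(\cdot,s)\otimes\varphi(\cdot-s)\dd\lambda(s)\equiv JF\otimes\varphi,
\]
and by continuity $F\equiv JF\otimes\varphi$ on all of $\X$. Since $JR=\bar\PF J$, Thm.~\ref{thm:real} gives
\[
F\equiv R^kF\equiv\bar\PF^kJF\otimes\varphi\ \longrightarrow\ \Lambda(F)\,h\otimes\varphi .
\]
So $F'=F-\Lambda(F)h\otimes\varphi$ satisfies $F'\equiv0$. By \eqref{eq:mean}, $UF'=UM_KF'+B_KF'$. The first term is uniformly small for large $K$, by \eqref{eq:Ubound}. The second has finite norm, so it tends to zero as $|t|\to\infty$. This proves \eqref{eq:asym}.

Put $\kappa=\kappa_{x^*}$. By \eqref{eq:asym} and \eqref{eq:Ubound}, $\kappa$ oscillates slowly: $\kappa(t+s)-\kappa(t)\to0$ as $|t|\to\infty$, uniformly for bounded $s$. Together with Step 1 we also get, for each $L\ge L_0=1+D_1(\xi)$ and uniformly in $x$,
\begin{equation}\label{eq:hit}
C^{-1}\kappa(t)\le\Prob_x(\Xi\text{ hits }[t-L,t+L])\le C_L\kappa(t)+o(1).
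\end{equation}

\emph{Step 3: if $\limsup_{t\to\infty}\kappa(t)>0$, then $\Xi_k\to\infty$ almost surely.} Here we adapt the argument for independent increments \cite{FO}. Call a sequence $(t_n)$ in $\Gamma$ with $|t_n|\to\infty$ \emph{charged} if $\liminf\kappa(t_n)>0$. By \eqref{eq:hit} and the strong Markov property, positive integer multiples of charged sequences are charged. By (B) the walk visits each bounded interval only finitely often. Hence, for fixed $L$,
\begin{equation}\label{eq:noreturn}
\Prob_{x^*}(\Xi\text{ leaves }[-t,t]\text{ and later hits }[-L,L])\to0\qquad(t\to\infty).
\end{equation}
So $(t_n)$ and $(-t_n)$ are never both charged. That is, $\min(\kappa(t),\kappa(-t))\to0$.

Next let $s_n\to\infty$ in $\Gamma$ be arbitrary. Fix a large integer $M$ and choose $r_n\in\Gamma$ with $M!\,r_n-s_n$ bounded. By slow oscillation and \eqref{eq:hit}, we can choose $t_n$ so that each of the intervals of radius $L_0$ about $t_n+jr_n$, $0\le j\le M$, is hit with probability at least $\e$. Here $\e>0$ does not depend on $n$ or $M$. If $M\e\ge2$, then some two of these intervals are hit, in a given order, with probability at least $(M+1)^{-3}$. By the strong Markov property and \eqref{eq:hit}, a subsequence of $(jr_n)$ is charged for some $j$ with $1\le|j|\le M$. Therefore a subsequence of $(s_n)$ or of $(-s_n)$ is charged. This shows that
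\[
\liminf_{t\to\infty}\max(\kappa(t),\kappa(-t))>0 .
\]

Thus $|\kappa(t)-\kappa(-t)|$ is eventually bounded away from zero. By slow oscillation the sign of the difference is eventually constant, and by assumption it is positive. So $\liminf_{t\to\infty}\kappa(t)>0$. From any position far to the left, the walk therefore hits $[-L_0,L_0]$ with probability bounded below. Now \eqref{eq:noreturn} shows that $\inf_k\Xi_k>-\infty$ almost surely, and $|\Xi_k|\to\infty$ by (B).

\emph{Step 4: $\kappa_x(t)\to\varkappa$ uniformly in $x$.} Suppose first that $\bar\xi$ is integrable and $\Xi_k\to\infty$. This is the case if $0<\mathfrak m<\infty$. Let $\vartheta$ be continuous and non-decreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. The function
\[
F_0(x,t)=h(x)\sum_{w\in\W}p_w(x)\big(\vartheta(t)-\vartheta(t-\xi_w(x))\big)
\]
lies in $\X$, because its terms have norms at most $C\mu_w(1+|\xi_w(x^*)|)$. Also $\Lambda(F_0)=\mathfrak m$. Since $F_0=(\mathrm{Id}-R)(h\otimes\vartheta)$ and $\Xi_k\to\infty$, we have $UF_0=h\otimes\vartheta$. So \eqref{eq:asym} gives $\mathfrak m\kappa_x(t)\to1$ uniformly. In particular $\mathfrak m>0$.

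Now let $\varkappa=0$, and suppose that $\limsup_{t\to\infty}\kappa(t)>0$. By Step 3, $\Xi_k\to\infty$. Choose $L$ with $\Prob_x(\inf_k\Xi_k>-L)\ge1/2$ for all $x$. Each step from $(-\infty,t]$ to $(t+L,\infty)$ is then the last such step with conditional probability at least $1/2$. So the expected number of these steps is at most two. This expectation is $UF_1(x,t)/h(x)$, where
\[
F_1(x,s)=h(x)\sum_{w\in\W}p_w(x)\1_{\{0\le s<\xi_w(x)-L\}} .
\]
If the positive part of $\bar\xi$ were not integrable, $F_1$ would dominate non-negative elements of $\X_0$ with arbitrarily large $\Lambda$, and \eqref{eq:asym} would force $\kappa(t)\to0$. So $\mathfrak m<\infty$ is defined, and $\mathfrak m\ne-\infty$ since $\Xi_k\to\infty$. The previous paragraph gives $0<\mathfrak m<\infty$, contradicting $\varkappa=0$. Hence $\kappa(t)\to0$, and $\kappa_x(t)\to0$ uniformly by \eqref{eq:hit}.

\emph{Step 5: general test functions.} Cutting words at their first $o$ gives $N_F(t,x)=U\bar F(x,t)$ for $x\in Y$, where
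\[
\bar F(x,t)=\sum_c\ee^{u_c(x)}F(cx,t-\xi_c(x)).
\]
Since $\ee^{u_c(x)}\asymp\nu([co])$, this series converges in $\|\cdot\|$ by (C) and \eqref{eq:dist}. Each of its terms is continuous $\nu\times\lambda$-almost everywhere, and $\Lambda(\bar F)=\iint F\dd\lambda\dd\nu$ by \eqref{eq:ext}.

Let $x_j\in Y$ and $t_j\to\infty$. The functionals $F'\mapsto UF'(x_j,t_j)/h(x_j)$ are positive measures on $Y\times\Gamma$. By Steps 2 and 4 they converge to $\varkappa\Lambda$ on $\X_0$. By the portmanteau theorem they also converge on bounded, almost everywhere continuous functions which vanish for large $|t|$. The function $\bar F$ is a norm limit of such functions, so \eqref{eq:Ubound} gives $U\bar F(x_j,t_j)/h(x_j)\to\varkappa\Lambda(\bar F)$. As the sequences were arbitrary, the theorem follows. \qed

\begin{thebibliography}{BCKM22}

\bibitem[AD01]{AD} J.~Aaronson and M.~Denker, \emph{Local limit theorems for partial sums of stationary sequences generated by Gibbs-Markov maps}, Stoch. Dyn. 1 (2001).

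\bibitem[BCKM22]{BCKM} H.~Bray, R.~Canary, L.-Y.~Kao and G.~Martone, \emph{Counting, equidistribution and entropy gaps at infinity with applications to cusped Hitchin representations}, arXiv:2102.08552.

\bibitem[BFG99]{BFG} X.~Bressaud, R.~Fern\'andez and A.~Galves, \emph{Decay of correlations for non H\"olderian dynamics. A coupling approach}, Electron. J. Probab. 4 (1999).

\bibitem[CS09]{CS} V.~Cyr and O.~Sarig, \emph{Spectral gap and transience for Ruelle operators on countable Markov shifts}, Comm. Math. Phys. 292 (2009).

\bibitem[FO61]{FO} W.~Feller and S.~Orey, \emph{A renewal theorem}, J. Math. Mech. 10 (1961).

\bibitem[Gou05]{Gou} S.~Gou\"ezel, \emph{Berry-Esseen theorem and local limit theorem for non uniformly expanding maps}, Ann. Inst. H. Poincar\'e Probab. Statist. 41 (2005).

\bibitem[Kes74]{Kes} H.~Kesten, \emph{Renewal theory for functionals of a Markov chain with general state space}, Ann. Probab. 2 (1974).

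\bibitem[KK16]{KK} M.~Kesseb\"ohmer and S.~Kombrink, \emph{A complex Ruelle-Perron-Frobenius theorem for infinite Markov shifts with applications to renewal theory}, arXiv:1604.08252.

\bibitem[KMS97]{KMS} A.~Kondah, V.~Maume and B.~Schmitt, \emph{Vitesse de convergence vers l'\'etat d'\'equilibre pour des dynamiques markoviennes non h\"old\'eriennes}, Ann. Inst. H. Poincar\'e Probab. Statist. 33 (1997).

\bibitem[Kom15]{Kom} S.~Kombrink, \emph{Renewal theorems for a class of processes with dependent interarrival times and applications in geometry}, arXiv:1512.08351.

\bibitem[Lal89]{Lal} S.~P.~Lalley, \emph{Renewal theorems in symbolic dynamics, with applications to geodesic flows, noneuclidean tessellations and their fractal limits}, Acta Math. 163 (1989).

\bibitem[MT17]{MT} I.~Melbourne and D.~Terhesiu, \emph{Renewal theorems and mixing for non Markov flows with infinite measure}, arXiv:1701.08440.

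\bibitem[MU03]{MU} R.~D.~Mauldin and M.~Urba\'nski, \emph{Graph directed Markov systems}, Cambridge University Press, 2003.

\bibitem[Pol84]{Pol84} M.~Pollicott, \emph{A complex Ruelle-Perron-Frobenius theorem and two counterexamples}, Ergodic Theory Dynam. Systems 4 (1984).

\bibitem[Pol00]{Pol00} M.~Pollicott, \emph{Rates of mixing for potentials of summable variation}, Trans. Amer. Math. Soc. 352 (2000).

\bibitem[PU17]{PU} M.~Pollicott and M.~Urba\'nski, \emph{Asymptotic counting in conformal dynamical systems}, arXiv:1704.06896.

\bibitem[Sar99]{Sar99} O.~Sarig, \emph{Thermodynamic formalism for countable Markov shifts}, Ergodic Theory Dynam. Systems 19 (1999).

\bibitem[Sar01]{Sar01} O.~Sarig, \emph{Thermodynamic formalism for null recurrent potentials}, Israel J. Math. 121 (2001).

\bibitem[Sar02]{Sar02} O.~Sarig, \emph{Subexponential decay of correlations}, Invent. Math. 150 (2002).

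\bibitem[Tan22]{Tan} H.~Tanaka, \emph{Quasi-compactness of transfer operators for topological Markov shifts with holes}, arXiv:2207.08085.

\end{thebibliography}

\end{document}
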